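# Transition threshold of the isotropic state for 3D active suspensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stability threshold of the isotropic state of the Saintillan–Shelley model on $\mathbb T^3\times\mathbb S^2$, with rotational diffusion $\nu\ll1$ and no translational diffusion, in the whole range of linear stability. Perturbations of size $c\nu^{1/3}$ in $H^{14}_{x,p}$, and of size $c\nu^{1/2}$ in $H^s_xL^2_p$ with $s>5/2$, satisfy stability, mixing and enhanced dissipation estimates with constants independent of $\nu$. Neither exponent can be lowered in these estimates. The best earlier exponent was $3/2$.

## 1. Introduction

The Saintillan–Shelley model [12] of a dilute suspension of swimming rods is

$$
\begin{cases}
\partial_t\Psi+(p+u)\cdot\nabla_x\Psi+\nabla_p\cdot(b\Psi)=\nu\Delta_p\Psi,\qquad b=(I-p\otimes p)(\gamma E+W)p,\\
-\Delta_xu+\nabla_x\Pi=\iota\,\nabla_x\cdot\int_{\mathbb S^2}\Psi\,p\otimes p\,dp,\qquad \operatorname{div}u=0,\quad \int u\,dx=0 .
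\end{cases}\tag{1.1}
$$

Here $\Psi$ is the density of rods at position $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ with orientation $p\in\mathbb S^2$, and $u$ is the fluid velocity. The matrices $E,W$ are the symmetric and skew parts of $\nabla u=(\partial_ju_i)$. The constant $\gamma\in[-1,1]$ is a shape factor, and $\iota\ne0$ is the strength of the active stress.

The isotropic state $\Psi=\frac1{4\pi}$, $u=0$ is steady. We write $\Psi=\frac1{4\pi}+\psi$ and always normalize the mass by $\iint\psi\,dx\,dp=0$. For $k\in\mathbb Z^3\setminus\{0\}$ put

$$\hat k=k/|k|,\qquad z=p\cdot\hat k,\qquad p_\perp=p-z\hat k,\qquad R_kh=\int_{\mathbb S^2}z\,p_\perp h\,dp,$$

and put $R_0=0$. The Stokes system gives $(\nabla u)_k=-\iota R_k\psi_k\otimes\hat k$, so the perturbation solves

$$(\partial_t-\mathcal L)\psi=N(u,\psi):=-u\cdot\nabla_x\psi-\nabla_p\cdot(b\psi),\qquad\psi|_{t=0}=\psi_{in},\tag{1.2}$$

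$$\mathcal L_k=\mathcal T_k+\alpha R_k^*R_k,\qquad\mathcal T_k=-ik\cdot p+\nu\Delta_p,\qquad\alpha=-\tfrac{3\gamma\iota}{4\pi}.$$

On $k^\perp$, the matrix $R_ke^{-itk\cdot p}R_k^*$ is the scalar $K(|k|t)$, where $K(t)=\pi\int_{-1}^1z^2(1-z^2)e^{-itz}dz$. Throughout we assume the linear stability condition

$$1-\frac{\alpha}{|k|}\int_0^\infty e^{-\lambda t}K(t)\,dt\ne0\qquad(\operatorname{Re}\lambda\ge0,\ k\ne0).\tag{1.3}$$

It amounts to $-\gamma\iota<4/(3\pi z_c^2(1-z_c^2))$ with $z_c\approx0.623$; see [7, 8, 12].

In the spirit of [4], the transition threshold of a norm is the infimum of the $\beta$ for which data of size $\nu^\beta$ obey the estimates of the linearized problem, uniformly in $\nu$.

Linear mixing and enhanced dissipation for (1.1) were proved by Albritton and Ohm [1] and by Coti Zelati, Dietert and Gérard-Varet [7]. The nonlinear results of [1] need translational diffusion. Without it, [8] proves under (1.3) that $\|\psi_{in}\|_{H^s_xL^2_p}\le c\nu^{3/2}$, with $s>7/2$ an integer, implies

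$$\|\psi(t)\|_{H^s_xL^2_p}\le C\nu^{-1/2}\|\psi_{in}\|_{H^s_xL^2_p}.$$

That paper poses the optimal threshold as an open problem, and we know of no later improvement. For comparison, the Sobolev exponent $1/3$ is known for 2D Couette flow [10, 13], stratified Couette flow [11] and weakly collisional plasmas [2, 6]. Optimality for plasmas is studied by Zhao and Zi [15, 16].

Write $\|\cdot\|_s$ for the norm of $\mathcal H^s=H^s_xL^2_p$, and $f_{\ne}=f-f_0$ for the nonzero modes in $x$. Our results are the following.

**Theorem 1.1.** *There are $c,C,\eta,\nu_0>0$, depending only on $\gamma,\iota$, with the following property. If $0<\nu\le\nu_0$ and $\epsilon:=\|\psi_{in}\|_{H^{14}(\mathbb T^3\times\mathbb S^2)}\le c\nu^{1/3}$, then the solution of (1.2) is global and satisfies:*

1. *stability:* $\ \|\psi(t)\|_3\le C\epsilon$;
2. *mixing:* $\ \big\|\min\{\langle t\rangle,\nu^{-1/3}\}^{2/3}\nabla u\big\|_{L^2(0,\infty;H^3)}\le C\epsilon$;
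3. *enhanced dissipation:* $\ \|\psi_{\ne}(t)\|_0\le Ce^{-\eta\sqrt\nu\,t}\epsilon$.

**Theorem 1.2.** *Let $s>5/2$. There are $c,C,\eta,\nu_0>0$, depending only on $\gamma,\iota,s$, such that if $0<\nu\le\nu_0$ and $\|\psi_{in}\|_s\le c\nu^{1/2}$, then the solution is global and*

$$\sup_t\|\psi(t)\|_s+\nu^{1/2}\|\nabla_p\psi\|_{L^2_t\mathcal H^s}+\|\nabla u\|_{L^2_tH^s}+\sup_te^{\eta\sqrt\nu\,t}\|\psi_{\ne}(t)\|_0\le C\|\psi_{in}\|_s .$$

**Theorem 1.3.** *Both exponents are optimal, in the following sense as $\nu\to0$.*

(a) *Let $s>5/2$, $\epsilon_\nu\to0$ and $\epsilon_\nu\nu^{-1/2}\to\infty$. There are smooth data with $\|\psi_{in}\|_s\sim\epsilon_\nu$ such that $\sup_{t\le1}\|\psi(t)\|_s/\|\psi_{in}\|_s\to\infty$, the supremum being taken within the lifespan.*

(b) *Let $\beta<1/3$ and $m\in\mathbb N$. There are smooth data with $\|\psi_{in}\|_{H^m}\le\nu^\beta$ and times $t_\nu\le\nu^{-1/3}$ such that the solution exists on $[0,t_\nu]$ and*

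$$\|\langle t\rangle^{2/3}\nabla u\|_{L^2(0,t_\nu;L^2)}\big/\|\psi_{in}\|_{H^m}\to\infty .$$

**Remark 1.1.** Theorem 1.3 shows that the uniform estimates fail above the thresholds. It does not assert that larger perturbations never return to the isotropic state.

**Remark 1.2.** The index $14$ is not optimized. By Theorem 1.3(b), no finite amount of extra regularity lowers the exponent $1/3$.

The plan for Theorem 1.1 comes from the work of Ren and Wei [11] on the Boussinesq equations, which builds on Wei and Zhang [13]. It has three parts: correct the energy by a cross term that handles the linear coupling, treat $t\le\nu^{-1/6}$ and $t\ge\nu^{-1/6}$ separately, and sum the echoes against a Poisson-type kernel.

Two changes are needed on the sphere. First, our cross term is an $\arctan$ multiplier acting on one azimuthal moment, which is a form of velocity averaging [9]. It enters with a factor $1/|k|$, so $u\cdot\nabla_x\psi$ costs no derivative. Second, there is no global frequency dual to $p$. We therefore replace the echo multiplier of [11, 13] by a corrector, whose kernel is integrable because $zp_\perp$ vanishes at the poles.

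The comparison with an explicit damped profile follows [14], and Schur's test for echo kernels goes back to [5]. Echo chains as in Theorem 1.3(b) are known for plasmas [3, 16, 17].

**Notations.** We write $f=\sum f_ke^{ik\cdot x}$ and normalize $dx$. The norm of $L^2(\mathbb S^2)$ is $\|\cdot\|$. About any axis, $dp=dz\,d\varphi$ with $\varphi$ the azimuth. Implicit constants are independent of $\nu$, the modes and the time interval, and $\nu$ is always small. We set

$$T_0=\nu^{-1/6},\qquad T=\nu^{-1/3},\qquad\omega=\eta\sqrt\nu,$$

with $\eta$ fixed in Section 3. Note that $b=\sum\partial_ju_i\,V^{ij}(p)$ with smooth tangent fields $V^{ij}$.

## 2. Sketch of the proof of Theorems 1.1 and 1.2

For $s>5/2$ and $f=f(x)$, Young's inequality in $k$ gives

$$\|fh\|_s\lesssim\|f\|_{H^s}\|h\|_{s-1}+\|f\|_{H^{s-1}}\|h\|_s,\qquad\|fh\|_{s-1}\lesssim\|f\|_{H^{s-1}}\|h\|_{s-1},$$

$$\|[\langle\nabla_x\rangle^s,f]h\|_0\lesssim\|f\|_{H^s}\|h\|_{s-1}.\tag{2.1}$$

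With these bounds, the standard energy method gives a unique local solution $\psi\in C_t\mathcal H^s$ with $\nabla_p\psi\in L^2_t\mathcal H^s$. It keeps any additional Sobolev regularity, and it continues while $\|\psi\|_s$ is bounded. So only a priori estimates are needed.

On $I=[t_0,t_1]$, for a single mode $k$, define

$$\|h\|_X=\|h\|_{L^\infty L^2}+\nu^{1/2}\|\nabla_ph\|_{L^2L^2}+\|R_kh\|_{L^2},$$

$$\|f\|_Z=\inf\big\{\|f_1\|_{L^1L^2}+\nu^{1/2}\|f_2\|_{L^2L^2}+\|f_3\|_{L^2}:\ f=f_1+\nu\nabla_p\cdot f_2+R_k^*f_3\big\}.$$

For functions of $(t,x,p)$, the norms $X^s,Z^s$ are defined likewise, with the $H^s_x$ norm taken before the time norm. Set

$$\|h\|_{\mathbb X^s}=\|h\|_{X^s}+\|e^{\omega t}h_{\ne}\|_{X^0},\qquad[u]_s=\|\nabla u\|_{L^2H^s}+\|e^{\omega t}\nabla u\|_{L^2L^2}.$$

Section 3 proves two linear estimates.

**Proposition 2.1.** *Let $(\partial_t-\mathcal L_k)h=f$ on $I$. For $\omega'=0$, and also for $\omega'=\omega$ if $k\neq0$,*

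$$\|e^{\omega't}h\|_X\lesssim e^{\omega't_0}\|h(t_0)\|+\|e^{\omega't}f\|_Z .$$

By Minkowski's inequality, this also holds for $h_{\ne}$ with the norms $X^0,Z^0$.

**Proposition 2.2.** *Let $(\partial_t-\mathcal L)w=f+\mathcal G$ on $I$, with $\|\mathcal G\|_{s-1}\le\vartheta(t)$ and $|\operatorname{Re}\langle\mathcal G,w\rangle_s|\le\vartheta(t)\|w\|_s$. Then*

$$\|w\|_{X^s}\lesssim\|w(t_0)\|_s+\|f\|_{Z^s}+\|\vartheta\|_{L^1}.$$

By (2.1) and $\operatorname{div}u=0$, the term $\mathcal G=-u\cdot\nabla_xw$ is allowed, with $\vartheta=C\|u\|_{H^s}\|w\|_s$.

**Lemma 2.3.** *If $s>5/2$ and $h$ has zero mass, then $\|u\|_{L^1H^s}\lesssim\nu^{-1/4}[u]_s$ and*

$$\|\nabla_p\cdot(bh)\|_{L^1\mathcal H^s}+\|e^{\omega t}N(u,h)\|_{L^1\mathcal H^0}\lesssim\nu^{-1/2}[u]_s\|h\|_{\mathbb X^s}.$$

*Proof.* Interpolation gives $\|e^{\omega t/s}\nabla u\|_{L^2H^{s-1}}\le[u]_s$, which implies the first claim. It also gives $\|h_{\ne}(t)\|_{s-1}\le e^{-\omega t/s}\|h\|_{\mathbb X^s}$. With Poincaré's inequality for $h_0$, we obtain

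$$\|h\|_{L^2\mathcal H^{s-1}}+\|\nabla_ph\|_{L^2\mathcal H^s}\lesssim\nu^{-1/2}\|h\|_{\mathbb X^s}.$$

It remains to integrate in time the bounds

$$\|\nabla_p\cdot(bh)\|_s\lesssim\|\nabla u\|_{H^s}(\|h\|_{s-1}+\|\nabla_ph\|_s)+\|u\|_{H^s}\|h\|_s,$$

$$\|N(u,h)\|_0\lesssim\|\nabla u\|_{L^2}(\|h\|_{s-1}+\|\nabla_ph\|_s).$$

In the last one, $u\cdot\nabla_xh$ is estimated in $L^6_x\times L^3_x$. ∎

*Proof of Theorem 1.2.* We have $[u]_s\lesssim\|\psi\|_{\mathbb X^s}$. Apply Proposition 2.2 with $\mathcal G=-u\cdot\nabla_x\psi$, Proposition 2.1 with $f=N(u,\psi)$, and Lemma 2.3. On every $[0,t_1]$ this gives

$$\|\psi\|_{\mathbb X^s}\lesssim\|\psi_{in}\|_s+\nu^{-1/2}\|\psi\|_{\mathbb X^s}^2 .$$

A continuity argument finishes the proof. ∎

For Theorem 1.1 put $\epsilon_n=\|\psi_{in,n}\|_{H^6(\mathbb S^2)}$. By Cauchy–Schwarz,

$$\sum_n\langle n\rangle^6\epsilon_n\lesssim\epsilon .\tag{2.2}$$

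Let $\psi^L_n=e^{-itn\cdot p}g_n(t,p)$ solve the linearized equation with $\nu=0$ and data $\psi_{in}$. Define an approximate solution by $\psi^a_0=e^{\nu t\Delta_p}\psi_{in,0}$ and, for $n\ne0$,

$$\psi^a_n=e^{-itn\cdot p}G_n,\qquad G_n=\Theta_n\,g_n(T_0),\qquad\Theta_n=\exp\big(-\tfrac13\nu t^3|n\times p|^2-\nu t^2\big).\tag{2.3}$$

Also put

$$\mu(t)=\langle t/T\rangle^{-1/2}e^{-\sqrt\nu\,t}+T^{-1}e^{-\nu t},\qquad\ell_I=T^{-1/2}\big(1+\|\mu\|_{L^2(I)}\big).$$

The function $\mu$ is decreasing, and

$$\mu(\tau)\lesssim e^{(t-\tau)/(8T)}\mu(t)\quad(\tau\le t),\qquad\ell_I^2\lesssim1+\int_I\frac{e^{-2\sqrt\nu\,t}}{T+t}\,dt .\tag{2.4}$$

The two time scales are covered by the next two propositions.

**Proposition 2.4.** *There is $c_1>0$ such that, if $\epsilon\le c_1\nu^{1/3}$, the solution exists on $[0,T_0]$ and*

$$\sup_{t\le T_0}\|\psi\|_3+\|\langle t\rangle^{2/3}\nabla u\|_{L^2(0,T_0;H^3)}\lesssim\epsilon,\qquad\|(\psi-\psi^a)(T_0)\|_3\lesssim\epsilon\nu^{1/4}.$$

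**Proposition 2.5.** *There are $c_2>0$ and $C_*\ge2$ with the following property. Let $h=\psi-\psi^a$, $T_0\le t_0\le\nu^{-1/2}$ and $t_1\le\infty$. If*

$$\epsilon T(1+\ell_I)\le c_2,\qquad d:=\|h(t_0)\|_3+\epsilon\nu^{1/4}\le c_2\nu^{1/2},$$

*then the solution exists on $I$, and there $\|h\|_{\mathbb X^3}+[u]_3+\epsilon\nu^{1/4}\le C_*d$.*

*Proof of Theorem 1.1.* Let $L=C_*^6$, and let $J$ be the least integer with $L^JT\ge\nu^{-1/2}$. Then $C_*^{J-1}\le\nu^{-1/36}$. Cut $[T_0,\infty)$ into $J$ intervals at the points $L^jT$, $1\le j<J$. By (2.4), each has $\ell_I^2\lesssim1+\log L$. So the first hypothesis of Proposition 2.5 holds when $c$ is small.

By Proposition 2.4 and induction, the value of $d$ on the $j$-th interval is at most

$$CC_*^{j-1}\epsilon\nu^{1/4}\le C\epsilon\nu^{2/9}\le Cc\,\nu^{5/9}.$$

Thus the second hypothesis holds at every step. Summing the geometric series gives

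$$\|h\|_{\mathbb X^3}+[u]_3\lesssim\epsilon\nu^{2/9}=\epsilon T^{-2/3}\qquad\text{on }[T_0,\infty).$$

By Lemma 4.2 below, $\|\psi^a\|_3\lesssim\epsilon$ and $\|\psi^a_{\ne}\|_0\lesssim\epsilon e^{-\nu t^2}$. Together with Proposition 2.4, this proves the three estimates. ∎

## 3. Property of the multiplier $\mathcal M_k$

For $k\ne0$ define

$$Ph(z)=\mathbf 1_{|z|<1}\int_0^{2\pi}p_\perp h\,d\varphi,\qquad\mathcal M_k=P^*\arctan(-i\partial_z)P,\qquad D_k(h)=\|Ph\|_{H^{-1}(\mathbb R)}.$$

Here $P^*f=p_\perp\cdot f(z)$.

**Lemma 3.1.** *The operator $\mathcal M_k$ is self-adjoint and bounded on $L^2$, uniformly in $k$. Moreover,*

$$\|\nabla_p\mathcal M_kh\|\lesssim\|\nabla_ph\|,\qquad|R_kh|+|R_k\mathcal M_kh|\lesssim D_k(h),$$

$$2\operatorname{Re}\langle\mathcal M_kh,-ik\cdot p\,h\rangle=-|k|D_k(h)^2 .$$

*Proof.* The $L^2$ bound is clear. For smooth $h$ we have $Ph(\pm1)=0$. Write $p_\perp=\sqrt{1-z^2}\,e(\varphi)$. Since $e=-e''$,

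$$\partial_zPh=\int_0^{2\pi}\Big(\sqrt{1-z^2}\,\partial_zh\;e-\frac{z\,\partial_\varphi h}{\sqrt{1-z^2}}\;e'\Big)d\varphi .$$

Hence $\|Ph\|_{H^1(\mathbb R)}\lesssim\|\nabla_ph\|$. Since $P^*$ maps $H^1(\mathbb R)$ to $H^1(\mathbb S^2)$, the first bound follows.

The second bound follows from $R_kh=\int zPh\,dz$ and from $PR_k^*a=\pi z(1-z^2)_+\,a\in H^1(\mathbb R)$ for $a\perp k$.

Finally, $P(-ik\cdot p\,h)=-i|k|zPh$ has Fourier transform $|k|\partial_\xi\widehat{Ph}$. Integrating by parts against $\arctan\xi$ gives the identity. ∎

Consequently, if $(\partial_t-\mathcal T_k)h=f_1+\nu\nabla_p\cdot f_2+R_k^*f_3$, then

$$\tfrac d{dt}\|h\|^2+2\nu\|\nabla_ph\|^2\le2\operatorname{Re}\langle f_1,h\rangle+2\nu\|f_2\|\|\nabla_ph\|+2|f_3||R_kh|,\tag{3.1}$$

$$\tfrac d{dt}\langle\mathcal M_kh,h\rangle+|k|D_k^2\le C\big(\nu\|\nabla_ph\|^2+\|f_1\|\|h\|+\nu\|f_2\|\|\nabla_ph\|+|f_3|D_k\big).\tag{3.2}$$

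We use one known result on the passive linear equation. It is [8, Theorem 2] with zero advecting field, applied to a single mode; see also [7]. It applies because $-R_kh$ is the projection of $\int h\,\nabla_p(p\cdot\hat k)\,dp$ onto $k^\perp$.

**Lemma 3.2** ([8]). *There is $\eta_1>0$ such that, for small $\nu$ and $k\ne0$,*

$$\|e^{t\mathcal T_k}h\|\le Ce^{-\eta_1\sqrt\nu\,t}\|h\|,\qquad|R_ke^{t\mathcal T_k}h|\le C_k(t^{-3/2}+\nu^{3/4})\|h\|_{H^2}.$$

We fix $\eta=\eta_1/8$.

*Proof of Proposition 2.1.* For $k=0$, use (3.1). Now let $k\neq0$.

**Case 1: $\alpha=0$.** Add a small multiple of (3.2) to (3.1) and integrate. For $\omega'=0$ this gives

$$\|e^{\omega't}h\|_X+|k|^{1/2}\|e^{\omega't}R_kh\|_{L^2}\lesssim e^{\omega't_0}\|h(t_0)\|+\|e^{\omega't}f\|_Z .\tag{3.3}$$

Next cut $I$ into consecutive intervals $I_j$ of length $\nu^{-1/2}$. By the unweighted estimate and Lemma 3.2, the source $f\mathbf 1_{I_i}$ contributes at most $Ce^{-\eta_1(j-i)}\|f\|_{Z(I_i)}$ to the unweighted left side on $I_j$, for $j\ge i$. The datum is treated in the same way. Discrete Young's inequality in $\ell^2$ then gives (3.3) for $\omega'=\omega$.

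**Case 2: general $\alpha$.** Let $h^0$ be the solution with $\alpha=0$ and the same datum and source. Then $U=R_kh$ solves

$$U=R_kh^0+\alpha K_k^\nu*U,\qquad K_k^\nu(t)=R_ke^{t\mathcal T_k}R_k^* .$$

By (3.3), this convolution has norm $O(|k|^{-1/2})$ in the weighted $L^2$ space. So it can be absorbed for large $|k|$.

For each fixed $k$ we claim that, as matrices on $k^\perp$,

$$\|e^{\omega't}K_k^\nu(t)-K(|k|t)\|_{L^1(0,\infty)}\to0\qquad(\nu\to0).\tag{3.4}$$

On bounded intervals this follows from Duhamel's formula. For $t\le\nu^{-1/2}$, both terms are $O(t^{-3/2})$. For $t\ge\nu^{-1/2}$, the two bounds of Lemma 3.2 give $|K_k^\nu|\le C_k\nu^{9/16}e^{-\eta_1\sqrt\nu t/4}$, whose weighted integral is $O(\nu^{1/16})$. This proves (3.4).

By (1.3) and the Paley–Wiener theorem for Volterra equations, $\alpha K(|k|\cdot)$ has a resolvent kernel in $L^1(0,\infty)$. So (3.4) handles the finitely many remaining $k$. In all cases $\|e^{\omega't}U\|_{L^2}\lesssim\|e^{\omega't}R_kh^0\|_{L^2}$. Now apply (3.3) with source $f+\alpha R_k^*U$. ∎

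*Proof of Proposition 2.2.* Use (3.1) and (3.2) with $f_1+\mathcal G$ and $f_3+\alpha R_kw_k$ in place of $f_1$ and $f_3$. Choose $C_1$ with $2|\alpha||R_kh|^2\le(C_1-2)D_k(h)^2$, and set

$$e_k=\|w_k\|^2+\mathbf 1_{|k|>k_0}\frac{C_1}{|k|}\langle\mathcal M_kw_k,w_k\rangle .$$

If $k_0$ is large, then $e_k\sim\|w_k\|^2$, and for $|k|>k_0$,

$$
\begin{aligned}
e_k'+\nu\|\nabla_pw_k\|^2+D_k^2\le{}&2\operatorname{Re}\langle\mathcal G_k,w_k\rangle+C\big(\langle k\rangle^{-1}\|\mathcal G_k\|+\|f_{1,k}\|\big)\|w_k\|\\
&+C\nu\|f_{2,k}\|^2+C|f_{3,k}|^2 .
\end{aligned}
$$

For $|k|\le k_0$, (3.1) gives the same inequality without $D_k^2$ and with an extra term $C|R_kw_k|^2$ on the right. For these modes, Proposition 2.1 gives

$$\|R_kw_k\|_{L^2}\lesssim\|w(t_0)\|_s+\|f\|_{Z^s}+\|\vartheta\|_{L^1}.$$

Multiply by $\langle k\rangle^{2s}$ and sum. The terms containing $\mathcal G$ total at most $C\vartheta\|w\|_s$. Integration in time finishes the proof. ∎

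## 4. Energy estimate on the short time scale $t\le\nu^{-1/6}$

**Lemma 4.1.** (a) *About any axis, $\Phi(z)=\int\phi\,d\varphi$ satisfies $\|\Phi\|_{C^2[-1,1]}\lesssim\|\phi\|_{H^6}$.*

(b) *If $f(\pm1)=0$, then uniformly in $M\ge0$,*

$$\Big|\int_{-1}^1f(z)e^{-M(1-z^2)}e^{-iyz}dz\Big|\lesssim\langle y\rangle^{-2}\|f\|_{C^2}.$$

*Proof.* (a) Let $\Phi_1=\int\Delta_p\phi\,d\varphi=((1-z^2)\Phi')'$. For $z\ge0$,

$$\Phi'(z)=-\frac1{1+z}\int_0^1\Phi_1(1-r(1-z))\,dr,$$

and a symmetric formula holds for $z\le0$. Thus $\|\Phi'\|_{C^j}\lesssim\|\Phi_1\|_{C^j}$. Use this twice, together with $H^6\subset C^4$.

(b) Integrate by parts twice. The amplitude vanishes at $\pm1$, where its derivative is $f'(\pm1)$. Its second derivative is at most $C\|f\|_{C^2}(1+M+M^2(1-z^2))e^{-M(1-z^2)}$, which is bounded in $L^1$. ∎

**Lemma 4.2.** *Let $U_k=R_k\psi^L_k$. Then $|U_k(t)|\lesssim\langle|k|t\rangle^{-2}\epsilon_k$ and $\|g_k(t)\|_{H^{5/4}}\lesssim\epsilon_k$.*

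*Proof.* The case $k=0$ is trivial. Otherwise, in the variable $y=|k|t$, $U_k$ solves a Volterra equation with kernel $\kappa=\alpha K/|k|$. By Lemma 4.1, the kernel is $O(\langle y\rangle^{-2})$ and the forcing is $O(\epsilon_k\langle y\rangle^{-2})$.

Let $\mathsf r=\delta_0+r$ be the convolution inverse of $\delta_0-\kappa$. Then $r$ is bounded in $L^1$ uniformly in $k$, by Paley–Wiener and, for large $|k|$, a Neumann series. Multiplication by $y$ is a derivation for convolution, so

$$r=\mathsf r*\kappa,\qquad y^2r=\mathsf r*\mathsf r*(y^2\kappa)+2\,\mathsf r*\mathsf r*\mathsf r*(y\kappa)*(y\kappa).$$

Since $y\kappa\in L^2$, both expressions are bounded. Hence $|r|\lesssim\langle y\rangle^{-2}$, and the bound on $U_k$ follows.

Next,

$$g_k(t)=\psi_{in,k}+\alpha\,zp_\perp\cdot\int_0^tU_k(\tau)e^{i\tau|k|z}d\tau .\tag{4.1}$$

By Plancherel, the integral is $O(\epsilon_k)$ in $H^{5/4}(\mathbb R_z)$. Composition with $p\mapsto z$ maps $H^j(\mathbb R)$ to $H^j(\mathbb S^2)$ for $j=0,2$, and hence for $j=5/4$. ∎

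*Proof of Proposition 2.4.* Fix $1\le\Lambda\le T_0$ and work on $[0,\Lambda]$. Let $\Omega^j$ run over products of $j$ components of $p\times\nabla_p$. These commute with $\Delta_p$. Put

$$Y=\sum_{|a|+j\le4}\Lambda^{-j}\|\partial_x^a\Omega^j\psi\|_0 .$$

For the terms with $j=0$, apply Proposition 2.2 with $s=4$ and $\mathcal G=N(u,\psi)$. By (2.1) and integration by parts in $x$ and $p$, we may take

$$\vartheta=C\|\nabla u\|_{H^4}(\|\psi\|_4+\|\nabla_p\psi\|_3)\lesssim\Lambda\|\nabla u\|_{H^4}Y .$$

For $j\ge1$, use the plain $L^2$ energy. The commutator with $p\cdot\nabla_x$ and the term $\alpha R^*R\psi$ contribute $C\Lambda^{-1}Y$ to $\frac d{dt}\Lambda^{-j}\|\partial_x^a\Omega^j\psi\|_0$.

After the transport terms cancel, the nonlinearity leaves smooth functions of $p$ times the products

$$\partial_x^{a_1}\nabla u\;\partial_x^{a_2}\Omega^{j'}\psi,\qquad j'\le j+1,\quad|a_2|+j'\le4,\quad|a_1|+|a_2|\le|a|.$$

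Multiplication maps $H^{i}_x\times H^{i'}_x$ to $L^2_x$ when $i,i'\ge0$ and $i+i'\ge2$. So these terms contribute $C\Lambda\|\nabla u\|_{H^4}Y$.

Thus $\bar Y(t)=\sup_{[0,t]}Y+\|\nabla u\|_{L^2(0,t;H^4)}$ satisfies

$$\bar Y(t)\lesssim\epsilon+\Lambda^{-1}\int_0^t\bar Y+\Lambda^{3/2}\bar Y(t)^2 .$$

Since $\epsilon\Lambda^{3/2}\le c_1\nu^{1/12}$, Grönwall's inequality and continuity give $\bar Y\lesssim\epsilon$. Choosing $\L=\max\{1,t\}$ for $\Lambda$, we obtain

$$\|\psi(t)\|_4+\langle t\rangle^{-1}\|\nabla_p\psi(t)\|_3\lesssim\epsilon\qquad(t\le T_0).$$

Now $w=\psi-\psi^L$ has zero data and solves $(\partial_t-\mathcal L)w=\nu\Delta_p\psi^L+N(u,\psi)$. By Lemma 4.2,

$$\nu^{1/2}\|\nabla_p\psi^L\|_{L^2\mathcal H^3}\lesssim\epsilon(\nu T_0^3)^{1/2}=\epsilon\nu^{1/4},$$

$$\|N(u,\psi)\|_{L^1\mathcal H^3}\lesssim\epsilon\int_0^{T_0}\langle t\rangle\|\nabla u\|_{H^3}\,dt\lesssim\epsilon^2\log T_0+\epsilon T_0^{3/2}\|w\|_{X^3}.$$

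Proposition 2.2 yields $\|w\|_{X^3}\lesssim\epsilon\nu^{1/4}$. With Lemma 4.2, this gives the weighted bound on $\nabla u$.

Finally, $|1-\Theta_n(T_0)|\lesssim\nu^{1/2}|n|^2$, and the heat flow changes the zero mode by $O(\nu T_0\epsilon)$. Hence $\|(\psi^L-\psi^a)(T_0)\|_3\lesssim\epsilon\nu^{1/2}$. ∎

## 5. Property of the echo kernel on the long time scale $t\ge\nu^{-1/6}$

**Lemma 5.1.** *For $\zeta\in\mathbb R^3\setminus\{0\}$,*

$$\Big|\int_{\mathbb S^2}\phi\,e^{-i\zeta\cdot p}dp\Big|\lesssim\frac{|\phi(\hat\zeta)|+|\phi(-\hat\zeta)|}{|\zeta|}+\langle\zeta\rangle^{-40/39}\|\phi\|_{H^{5/4}}.$$

*Proof.* We may assume $|\zeta|\ge1$. Take $\hat\zeta$ as the axis and integrate by parts once in $z$. The boundary terms give the first term. The remainder is $|\zeta|^{-1}$ times the functional $\int\Phi'(z)e^{-i|\zeta|z}dz$.

This functional is bounded by $\int|\nabla_p\phi|(1-z^2)^{-1/2}dp\lesssim\|\phi\|_{H^{9/8}}$. By Lemma 4.1(a) and another integration by parts, it is also bounded by $C|\zeta|^{-1}\|\phi\|_{H^6}$. Interpolate between the two bounds. ∎

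The next lemma estimates the interaction of velocity mode $l$ with background mode $n$. Call $\phi(t,p)$ *$(n,B)$-admissible on $I$* if $\|\phi(t)\|_{H^{5/4}}\le B$ and

$$\|\tilde\phi(t)\|_{L^\infty}+\int_{I'}\|\partial_\tau\tilde\phi\|_{L^\infty}d\tau\le B\mu(t)\qquad\text{for }\tilde\phi=\phi\text{ and }\tilde\phi=\tfrac tT\nabla_p(n\cdot p)\,\phi,$$

whenever $I'\subset I$ is an interval with $t\in I'$ and $|I'|\le2T$.

**Lemma 5.2.** *Let $k=l+n$ with $l\ne0$, and let $\frac{\langle k\rangle}{2T}\le\lambda\le\frac{\langle k\rangle}T$. Suppose $\phi$ is $(n,B)$-admissible and*

$$(\partial_t+ik\cdot p+\lambda)\chi=a(t)\phi(t,p)e^{-itn\cdot p},\qquad\chi(t_0)=0 .$$

*Then*

$$\|\chi\|_{L^\infty L^2}+\|R_k\chi\|_{L^2}\lesssim B\|a\|_{L^2},\qquad\nu^{1/2}\|\nabla_p\chi\|_{L^2L^2}\lesssim\ell_IB\|a\|_{L^2},$$

$$\langle k\rangle\|\chi/\mu\|_{L^2L^2}\lesssim\langle n\rangle^{1/2}T^{1/2}B\|a\|_{L^2}.$$

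*Proof.* With $\zeta=k(t-\tau)+n\tau=kt-l\tau$, we have

$$\chi(t)=\int_{t_0}^te^{-\lambda(t-\tau)}a(\tau)\phi(\tau,p)e^{-i\zeta\cdot p}d\tau .$$

*The $L^2$ bounds.* Since $dp=dz\,d\varphi$ about the axis $\hat l$, Plancherel gives

$$\Big\|\int\tilde a(\tau)e^{i\tau l\cdot p}d\tau\Big\|\le2\pi|l|^{-1/2}\|\tilde a\|_{L^2}.$$

On an interval $I'=[\tau',\tau'']$ of length at most $2T$, write $\tilde\phi(\tau)=\tilde\phi(\tau')+\int_{\tau'}^\tau\partial_\tau\tilde\phi$ and use Fubini. This gives

$$\Big\|\int_{I'}\tilde a\,\tilde\phi\,e^{i\tau l\cdot p}d\tau\Big\|\lesssim B|l|^{-1/2}\mu(\tau')\|\tilde a\|_{L^2(I')}.$$

Apply this on $I_j'=[t-\frac{j+1}\lambda,\,t-\frac j\lambda]\cap I$ for $j\ge0$. By (2.4), $\mu\lesssim e^{j/4}\mu(t)$ there. Hence

$$\|\chi(t)\|\lesssim B|l|^{-1/2}\mu(t)\sum_j(1+j)e^{-3j/4}\|a\|_{L^2(I'_j)}\lesssim B|l|^{-1/2}\mu(t)\mathcal A(t),\tag{5.1}$$

where $\mathcal A(t)^2=\int_{t_0}^te^{-\lambda(t-\tau)}|a|^2d\tau$. We have $\|\mathcal A\|_{L^\infty}+\lambda^{1/2}\|\mathcal A\|_{L^2}\lesssim\|a\|_{L^2}$ and $\langle k\rangle\lesssim\langle n\rangle|l|$. The bounds on $\|\chi\|_{L^\infty L^2}$ and $\chi/\mu$ follow.

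*The gradient.* When $\nabla_p$ hits the phase, it produces $(t-\tau)\nabla_p(k\cdot p)$ or $\tau\nabla_p(n\cdot p)$. Since $|k|(t-\tau)\le2T(j+1)$ on $I_j'$, both terms obey (5.1) with an extra factor $T$. They contribute $C\nu^{1/2}TB\|\mu\|_{L^2(I)}\|a\|_{L^2}$.

When $\nabla_p$ hits $\phi$, Young's inequality gives $C\nu^{1/2}\lambda^{-1}B\|a\|_{L^2}$. Since $\nu^{1/2}T=T^{-1/2}$, the sum is at most $C\ell_IB\|a\|_{L^2}$.

*The moment.* Let $k\ne0$. At $p=\pm\hat\zeta$ we have

$$|zp_\perp|\le|\hat k\times\hat\zeta|=\frac{|k\times l|\,\tau}{|k||\zeta|}.$$

Lemma 5.1 therefore gives $|R_k\chi(t)|\lesssim B\int_{t_0}^t\Upsilon(t,\tau)|a(\tau)|\,d\tau$, with

$$\Upsilon(t,\tau)=\frac{|k\times l|\,\tau}{|k|\,|kt-l\tau|^2}+\langle kt-l\tau\rangle^{-40/39}.$$

If $k\times l=0$, the first term is absent. Otherwise it is a Poisson kernel:

$$\int_{\mathbb R}\frac{dt}{|kt-l\tau|^2}=\frac\pi{|k\times l|\,\tau},\qquad\int_{\mathbb R}\frac{d\tau}{|kt-l\tau|^2}=\frac\pi{|k\times l|\,t}.$$

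Thus $\int_\tau^\infty\Upsilon\,dt+\int_0^t\Upsilon\,d\tau\lesssim1$, and Schur's test applies. ∎

**Lemma 5.3.** *Let $V$ be one of the $V^{ij}$. Put $\phi_0=-\nabla_p\cdot(V\psi^a_0)$, and $\phi_n=it(V\cdot n)G_n$ for $n\ne0$. Then $\phi_n$ is $(n,C\langle n\rangle^2T\epsilon_n)$-admissible on every interval.*

*Proof.* For $n=0$, use $\|\phi_0\|_{H^2}+\nu^{-1}\|\partial_t\phi_0\|_{H^2}\lesssim e^{-2\nu t}\epsilon_0$.

Let $n\ne0$, $\sigma=|n\times p|$ and $y=\nu t^3\sigma^2$. Since $V$ is tangent, $|V\cdot n|\lesssim\sigma$. Also $\|g_n\|_{L^\infty}\lesssim\epsilon_n$. So, with $j=1$ or $j=2$ for the two choices of $\tilde\phi$,

$$|\tilde\phi|+t|\partial_t\tilde\phi|\lesssim\epsilon_nT\,(t\sigma/T)^j(1+y+\nu t^2)e^{-y/3-\nu t^2}.$$

For $t\le T$, use $t\sigma/T\le|n|t/T$. For $t\ge T$, use $(t\sigma/T)^2=yT/t$. In both cases

$$|\tilde\phi|+T|\partial_t\tilde\phi|\lesssim|n|^2T\epsilon_n\mu(t),$$

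which suffices by (2.4).

For the $H^{5/4}$ bound put $M=\nu t^3|n|^2/3$. The smooth function $V\cdot\hat n$ vanishes at the poles $\pm\hat n$, and

$$\int_{-1}^1(1-z^2)^je^{-M(1-z^2)}dz\lesssim\langle M\rangle^{-j-1}.\tag{5.2}$$

Hence $\|(V\cdot\hat n)e^{-M(1-z^2)}\|_{H^j}\lesssim\langle M\rangle^{j/2-1}$ for $j=0,2$, and by interpolation for $j=5/4$. Since $H^{5/4}(\mathbb S^2)$ is an algebra,

$$\|\phi_n\|_{H^{5/4}}\lesssim|n|\,t\,\langle t/T\rangle^{-9/8}\epsilon_n\lesssim|n|T\epsilon_n .\qquad∎$$

## 6. Energy estimate on the long time scale $t\ge\nu^{-1/6}$

Let $\mathcal R=-(\partial_t-\mathcal L)\psi^a$ be the residual of the approximate solution. Its zero mode vanishes.

**Lemma 6.1.** *On $[T_0,\infty)$,*

$$\|e^{\omega t}\mathcal R\|_{Z^3}+\|e^{\omega t}R\psi^a\|_{L^2H^3}\lesssim\epsilon\nu^{1/4}.$$

*Proof.* For $n\ne0$, a direct computation using $\Delta_p(n\cdot p)=-2n\cdot p$ gives

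$$\mathcal R_n=\nu t\,e^{-itn\cdot p}\big[2(1+in\cdot p)G_n-in\cdot\nabla_pG_n\big]+\nu\nabla_p\cdot(e^{-itn\cdot p}\nabla_pG_n)+\alpha R_n^*R_n\psi^a_n .\tag{6.1}$$

By (5.2) and $\|g_n\|_{L^\infty\cap H^1}\lesssim\epsilon_n$,

$$\|G_n\|+\|\hat n\cdot\nabla_pG_n\|\lesssim\epsilon_n\langle\nu t^3\rangle^{-1/2}e^{-\nu t^2},\qquad\|\nabla_pG_n\|\lesssim\epsilon_ne^{-\nu t^2}.\tag{6.2}$$

Take the first two terms of (6.1) as $f_1$ and $\nu\nabla_p\cdot f_2$. Their weighted norms, even on $[0,\infty)$, are at most

$$C|n|\epsilon_n\nu^{1/2}\Big(\int_0^\infty t^{-1/2}e^{\omega t-\nu t^2}dt+\|e^{\omega t-\nu t^2}\|_{L^2}\Big)\lesssim|n|\epsilon_n\nu^{1/4}.$$

For the last term, insert (4.1) into $R_n\psi^a_n$. Lemmas 4.1 and 4.2 give

$$|R_n\psi^a_n|\lesssim\epsilon_ne^{-\nu t^2}\Big(\langle t\rangle^{-2}+\int_0^{T_0}\langle t-\tau\rangle^{-2}\langle\tau\rangle^{-2}d\tau\Big)\lesssim\epsilon_ne^{-\nu t^2}\langle t\rangle^{-2}.$$

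Its weighted $L^2(T_0,\infty)$ norm is $O(\epsilon_nT_0^{-3/2})=O(\epsilon_n\nu^{1/4})$. Sum over $n$ with (2.2). ∎

*Proof of Proposition 2.5.* Write $[u]=[u]_3$ and $\kappa_I=\epsilon T(1+\ell_I)$. Note that $e^{\omega t_0}\lesssim1$. The error solves

$$(\partial_t-\mathcal L)h=N(u,h)+F+F'+\mathcal R,$$

where $F+F'=N(u,\psi^a)$ is split as

$$F_k=-\nabla_p\cdot(b_k\psi^a_0)+it\sum_{n\ne0}(b_{k-n}\cdot n)\psi^a_n,$$

$$F'_k=-\sum_{n\ne0}e^{-itn\cdot p}\big[i(u_{k-n}\cdot n)G_n+\nabla_p\cdot(b_{k-n}G_n)\big].$$

By (6.2), (2.2) and Cauchy–Schwarz in time,

$$\|F'\|_{L^1\mathcal H^3}+\|e^{\omega t}F'\|_{L^1\mathcal H^0}\lesssim\epsilon\nu^{-1/4}[u]\le\kappa_I[u].$$

The echoes are in $F$. With $\lambda_k=\langle k\rangle/T$, define the corrector $\chi$ and its defect $\mathcal E$ by

$$(\partial_t+ik\cdot p+\lambda_k)\chi_k=F_k,\qquad\chi(t_0)=0,$$

$$\mathcal E:=F-(\partial_t-\mathcal L)\chi=\lambda\chi+\nu\Delta_p\chi+\alpha R^*R\chi .\tag{6.3}$$

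Each $F_k$ is a sum over $n\ne k$ and $i,j$ of terms $(\partial_ju_i)_{k-n}\,\phi_ne^{-itn\cdot p}$, with $\phi_n$ as in Lemma 5.3. Apply Lemma 5.2 to each term. Apply it also to $e^{\omega t}\chi$, for which $\lambda_k$ becomes $\lambda_k-\omega$ and $u$ becomes $e^{\omega t}u$. Summing with $\langle k\rangle^3\lesssim\langle n\rangle^3\langle k-n\rangle^3$ and (2.2), we get

$$\|\chi\|_{\mathbb X^3}\lesssim\kappa_I[u],\qquad\|\chi/\mu\|_{L^2\mathcal H^4}+\|e^{\omega t}\chi/\mu\|_{L^2\mathcal H^1}\lesssim\epsilon T^{3/2}[u].$$

Now $\|\lambda\chi\|_{L^1\mathcal H^3}\le T^{-1}\|\mu\|_{L^2(I)}\|\chi/\mu\|_{L^2\mathcal H^4}$, and likewise with the weight. Therefore

$$\|\mathcal E\|_{Z^3}+\|e^{\omega t}\mathcal E_{\ne}\|_{Z^0}\lesssim\kappa_I[u].$$

Since $\chi$ has one extra derivative in $x$, we also have

$$\|u\cdot\nabla_x\chi\|_{L^1\mathcal H^3}\lesssim\epsilon T^{3/2}[u]^2\lesssim\nu^{-1/2}[u]^2 .$$

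The difference $w=h-\chi$ solves

$$(\partial_t-\mathcal L)w=N(u,h)+F'+\mathcal R+\mathcal E,\qquad w(t_0)=h(t_0).$$

For the weighted part of the norm, use Proposition 2.1. For the $X^3$ part, write

$$N(u,h)=-u\cdot\nabla_xw-u\cdot\nabla_x\chi-\nabla_p\cdot(bh)$$

and use Proposition 2.2 with $\mathcal G=-u\cdot\nabla_xw$. The function $h$ has zero mass, so Lemma 2.3 applies to it. Lemma 6.1 bounds $\mathcal R$ and also gives $[u]\lesssim\|h\|_{\mathbb X^3}+\epsilon\nu^{1/4}$.

Altogether, $\mathcal Y=\|h\|_{\mathbb X^3}+[u]+\epsilon\nu^{1/4}$ satisfies

$$\mathcal Y\le C\big(d+\kappa_I\mathcal Y+\nu^{-1/2}\mathcal Y^2\big)$$

on every initial subinterval of $I$. For small $c_2$, continuity gives $\mathcal Y\le C_*d$. ∎

## 7. Optimality of the thresholds

We use solutions that depend on $x$ only through $x_3$ and are even in $p_2$. The equation preserves this class. In it $u=(u_1(t,x_3),0,0)$, so $u\cdot\nabla_x\psi=0$.

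From now on $z=p_3$ and the modes are $k\in\mathbb Z$. With $S=\partial_3u_1$, we have $S_0=0$ and

$$S_k=\mathsf s(\psi_k):=-\iota\int p_1z\,\psi_k\,dp\quad(k\ne0),\qquad b=S\,V(p),$$

$$V_3=p_1v(z),\qquad v(z)=\tfrac12(\gamma-1-2\gamma z^2).$$

For every $\gamma$, the polynomial $v$ is not identically zero.

*Proof of Theorem 1.3(a).* Let $\epsilon=\epsilon_\nu$, $\Lambda=\nu^{-1/2}$ and

$$\psi_{in}=\epsilon\big(p_1z\cos x_3+\sin\Lambda z\big).$$

Then $\|\psi_{in}\|_s\sim\epsilon$ and $S(0)=c_0\epsilon\cos x_3$ with $c_0=-4\pi\iota/15\neq0$.

Suppose that $\|\psi\|_s\le C_0\epsilon$ on $[0,1]$ along a sequence $\nu\to0$. Taking the moment $\mathsf s$ of the equation gives $\|\partial_tS\|_{H^{s-1}}\lesssim\epsilon$. Hence $|S(t)-S(0)|\lesssim\epsilon t$.

Fix $M\ge1$ and let $t_*=M/(\epsilon\Lambda)$, which tends to $0$. Test the equation with

$$\phi=\exp\big(-i\Lambda z+i\Lambda t\,S(0,x_3)V_3\big).$$

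For $t\le t_*$,

$$\partial_t\phi+b\cdot\nabla_p\phi=i\Lambda\big(S(0)-S(t)\big)V_3\phi+O(\epsilon M)=O(M),$$

$$\nabla_x\phi=O(M),\qquad\nu\Delta_p\phi=O_M(1).$$

So $\frac d{dt}\iint\psi\phi=O_M(\epsilon)$, and $\iint\psi\phi$ changes by $o(\epsilon)$ on $[0,t_*]$. Its initial value is $(-2\pi i+o(1))\epsilon$. Evaluating at $t_*$ and letting $\nu\to0$, we obtain

$$2\pi\le C_0\big\|e^{ic_0MV_3\cos x_3}\big\|_{H^{-s}_xL^2_p}.$$

For almost every $p$ we have $V_3\neq0$, and then the exponential tends weakly to $0$ in $L^2_x$ as $M\to\infty$. By compactness of $L^2_x\subset H^{-s}_x$ and dominated convergence, the right side tends to $0$. This is a contradiction. ∎

*Proof of Theorem 1.3(b).* Fix $0<\delta<\min\{\frac1{300},\frac17(\frac13-\beta)\}$ and an integer $J\ge2$ with $J\delta\ge m/3$. Put

$$Q=\nu^{-\delta},\qquad\Lambda=TQ^{-6},\qquad\epsilon=Q/\Lambda,\qquad\varrho=\nu^{1/2}Q^{-3},\qquad A=A_0Q,$$

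where $A_0$ is a large constant. Work on $I=[0,2\Lambda]\subset[0,T]$, where $\ell_I\lesssim Q^{-3}$.

Take a real $g\in C_c^\infty(-1,1)$, $g\not\equiv0$, and

$$\psi_{in}=2\epsilon g(z)\cos x_3+2\varrho A^{-J}p_1g(z)\cos(Jx_3+\Lambda z).$$

Then $\|\psi_{in}\|_{H^m}\sim\epsilon=\nu^{1/3-7\delta}\ll\nu^\beta$.

Let $\psi^a$ now have only the modes $\psi^a_{\pm1}=\epsilon e^{\mp itz}\Theta g$, where $\Theta=\Theta_{e_3}$ is as in (2.3). It is axisymmetric in $p$, so it generates no velocity. By the proof of Lemma 6.1, its residual satisfies $\|\mathcal R_{\pm1}\|_Z\lesssim\epsilon\nu^{1/4}=o(\varrho/A)$.

**Step 1: upper bound.** For $h=\psi-\psi^a$, set

$$\mathcal S=\sum_kA^{|k|}\|S_k\|_{L^2(I)},\qquad\mathcal H=\sum_kA^{|k|}\|h_k\|_X .$$

Define $\chi$ and $\mathcal E$ by (6.3), now with $F=N(u,\psi^a)$. Then

$$F_k=\sum_\pm S_{k\mp1}\,\phi_\pm e^{\mp itz},\qquad\phi_\pm=\epsilon\big[\pm it\,p_1v\,\Theta g-\nabla_p\cdot(V\Theta g)\big].$$

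These amplitudes are admissible on $I$ with $B\lesssim\epsilon\Lambda=Q$. Lemma 5.2 gives

$$\sum_kA^{|k|}\|\chi_k\|_X\lesssim AQ\,\mathcal S,\qquad\sum_kA^{|k|}\|\lambda_k\chi_k+\nu\Delta_p\chi_k\|_Z\lesssim AQ^{-2}\mathcal S .\tag{7.1}$$

For the moment of $\chi$ we need a sharper bound. Write $\hat f(y)=\int f(z)e^{-iyz}dz$ and $q=\pi z(1-z^2)vg$. For $k\ge1$, with $\zeta_\pm=k(t-\tau)\pm\tau$,

$$\mathsf s(\chi_k)(t)=\iota\epsilon\sum_\pm\int_0^te^{-\lambda_k(t-\tau)}\Big[\mp i\tau\,\widehat{\Theta(\tau)q}(\zeta_\pm)+O(\langle\zeta_\pm\rangle^{-3})\Big]S_{k\mp1}(\tau)\,d\tau .\tag{7.2}$$

Here $\widehat{\Theta q}(\zeta)=O(\langle\zeta\rangle^{-3})$. Since $\zeta_+\ge t$, the operator acting on $S_{k-1}$ has $L^2$ norm $O(\epsilon)$. By Schur's test, the operator acting on $S_{k+1}$ has norm $O(Q)$. Negative modes follow by conjugation. Hence

$$\sum_{k\neq0}A^{|k|}\|\mathsf s(\chi_k)\|_{L^2}\lesssim(A\epsilon+A_0^{-1})\,\mathcal S .\tag{7.3}$$

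Also, since $|I|\le\nu^{-1}$,

$$\sum_kA^{|k|}\|N(u,h)_k\|_{L^1L^2}\lesssim\nu^{-1/2}\mathcal S\mathcal H .$$

Apply Proposition 2.1 to $h-\chi$, whose source is $N(u,h)+\mathcal R+\mathcal E$. The norm $\mathcal N=\mathcal S+Q^{-5/2}\mathcal H$ then satisfies

$$\mathcal N\le C\varrho+\big(CA_0^{-1}+o(1)\big)\mathcal N+C\nu^{-1/2}Q^{5/2}\mathcal N^2,$$

with $C$ independent of $A_0$. Fix $A_0$ large. We have $\nu^{-1/2}Q^{5/2}\varrho=Q^{-1/2}\to0$, and all the estimates above are linear or bilinear. So the map that solves $(\partial_t-\mathcal L)h=N(\tilde u,\psi^a+\tilde h)+\mathcal R$ for given $\tilde h$, with velocity $\tilde u$, is a contraction on a ball $\mathcal N\le C'\varrho$.

By uniqueness, its fixed point gives the solution on $I$. It satisfies

$$\mathcal S\lesssim\varrho,\qquad\sum_kA^{|k|}\|N(u,h)_k\|_{L^1L^2}=o(\varrho).$$

**Step 2: the echo chain.** Fix $k\ge1$. Use Duhamel's formula for $\mathcal T_k$, together with (3.3), (3.4) and (7.1). In $L^2(I)$ we get

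$$S_k=\delta_{kJ}\,\varrho A^{-J}\hat q_0(Jt-\Lambda)+\alpha\int_0^tK(k(t-\tau))S_k(\tau)\,d\tau+\mathsf s(\chi_k)+o(\varrho A^{-k}),\tag{7.4}$$

where $q_0=-\iota\pi z(1-z^2)g$. Here the free evolution of the datum was replaced by the one with $\nu=0$. By (3.3), this costs $O\big(\varrho A^{-J}(\nu\Lambda^3)^{1/2}\big)$.

Define

$$\sigma_k(y)=\varrho^{-1}A^kS_k\big((\Lambda+y)/k\big),$$

extended by zero outside the rescaled interval. Then $\|\sigma_k\|_{L^2}\le Ck^{1/2}$. Along a subsequence of any sequence $\nu\to0$, each $\sigma_k$ converges weakly in $L^2(\mathbb R)$ to some $\hat f_k$.

In (7.2), substitute $t=(\Lambda+y)/k$ and $\tau=(\Lambda+y')/(k+1)$, so that $\zeta_-=y-y'$. After rescaling, the term with $S_{k-1}$ tends to zero. The kernel acting on $\sigma_{k+1}$ is bounded by $C\langle y-y'\rangle^{-3}$ and converges pointwise to

$$\frac{i\iota}{A_0(k+1)^2}\,\hat q(y-y').$$

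So the adjoint operators converge strongly, and we can pass to the weak limit in (7.4). This gives

$$\Big(1-\frac\alpha k\int_0^\infty K(r)e^{irz}dr\Big)f_k(z)=\delta_{kJ}\,q_0(z)+\frac{2\pi i\iota}{A_0(k+1)^2}\,q(z)f_{k+1}(z).$$

By (1.3), the factor on the left is bounded away from zero, uniformly in $k$ and $z$. For $k>J$ we get $\|f_k\|_{L^2}\le Ck^{-2}\|f_{k+1}\|_{L^2}$. Since $\|f_k\|_{L^2}\le Ck^{1/2}$, iteration forces $f_k=0$ for $k>J$.

Solving downwards from $k=J$, we find that $f_1$ equals $q_0q^{J-1}$ times a nowhere vanishing function. Thus $f_1\ne0$, and $f_1$ does not depend on the subsequence. By weak lower semicontinuity,

$$\|S_1\|_{L^2(\Lambda/2,\,2\Lambda)}\gtrsim\varrho/A\qquad\text{for all small }\nu .$$

With $t_\nu=2\Lambda$, we conclude that

$$\frac{\|\langle t\rangle^{2/3}\nabla u\|_{L^2(0,t_\nu;L^2)}}{\|\psi_{in}\|_{H^m}}\gtrsim\frac{\Lambda^{2/3}\varrho}{A\epsilon}\sim T^{1/6}Q^{-15}=\nu^{-\frac1{18}+15\delta}\to\infty .\qquad∎$$
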